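# Monomial equivalence of convolutional codes with zero Forney indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gluesing-Luerssen and Schneider proved that the weight adjacency matrix determines a convolutional code up to monomial equivalence if no Forney index is zero, that is, if the code has no nonzero constant word. We prove the same conclusion whenever the nonzero constant words are heavy enough. For binary codes our weight threshold is optimal. We also settle the generic problem over large fields for every list of Forney indices with positive sum $\delta$. Almost every code of length $n$ and dimension $k$ is determined, unless $\delta=1$ and $n=2k\ge4$. In that case almost every code shares its matrix with exactly one other class, that of its dual. The main tool is an extension theorem for coset weight enumerators.

## 1. Introduction

### Definitions

Let $F=\mathbb F_q$. A *convolutional code* of length $n$ and dimension $k$ is a module $\mathcal C=F[z]^kG$, where $G\in F[z]^{k\times n}$ is basic, meaning that it has a polynomial right inverse. We always take $G$ reduced, meaning that the leading coefficient vectors of its rows are independent. Its row degrees are the *Forney indices*, and their sum $\delta$ is the *degree*. The dual code $\mathcal C^\perp$ has dimension $n-k$ and degree $\delta$ [3].

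Let $(A,B,C,D)$ be the controller form, or shift register realization, of $G$. For $S\subseteq F^n$ put $\operatorname{we}(S)=\sum_{x\in S}W^{\operatorname{wt}(x)}$. The *weight adjacency matrix* (WAM) is
$$\Lambda_{X,Y}=\operatorname{we}\{XC+uD: u\in F^k,\ Y=XA+uB\},\qquad X,Y\in F^\delta .$$
Two codes of length $n$ have *the same WAM* if $\Lambda'_{X,Y}=\Lambda_{XT,YT}$ for some $T\in GL_\delta(F)$. This does not depend on the encoders [4, 6].

Codes $\mathcal C,\mathcal C'$ are *monomially equivalent* if $\mathcal C'=\mathcal CP$ for a monomial matrix $P\in GL_n(F)$. Such codes have the same WAM. We call $\mathcal C$ **determined** if every code of length $n$ with the same WAM is monomially equivalent to $\mathcal C$.

Following [7], we associate two block codes $K\subseteq L$ with $\mathcal C$:
$$K=\mathcal C\cap F^n,\qquad L=\text{the span of all coefficient vectors of words of }\mathcal C.$$
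The code $K$ is spanned by the constant rows of $G$, and $L^\perp=\mathcal C^\perp\cap F^n$. Hence
$$a:=\dim K\qquad\text{and}\qquad b:=n-\dim L$$
are the numbers of zero Forney indices of $\mathcal C$ and of $\mathcal C^\perp$. We write $d(\cdot)$ for minimum distance, with $d(0)=\infty$.

### Previous results

- Gluesing-Luerssen [4] proved that binary codes with $k=1$ are determined, even if the states may be relabelled arbitrarily.
- The main theorem of Gluesing-Luerssen and Schneider [6] says that $\mathcal C$ is determined if $a=0$. They also gave counterexamples with $a>0$.
- Combined with their MacWilliams identity for the WAM [8], that theorem also covers $b=0$.
- Gluesing-Luerssen [5] allowed zero indices under an additional assumption: the two encoders are already known to be strongly isometric, and their matrices $\Lambda$ are identical.

To my knowledge, $ab=0$ is the best general condition known under which the WAM alone determines a code.

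### New results

Let $K\subseteq L\subseteq F^n$ be block codes, with $L$ of codimension $b$. Call a word of $L$ **short** if its weight is at most $b+1$. The zero word is short. Call the pair $(K,L)$ **separated** if no nonzero word of $K$ is a sum of three short words of $L$. When $q=2$, we forbid only those sums in which the three weights total at most $2b+4$.

**Theorem 1.** *If $(K,L)$ or $(L^\perp,K^\perp)$ is separated, then $\mathcal C$ is determined. In particular, $\mathcal C$ is determined if*
$$d(K)\ge\tau_q(b)\quad\text{or}\quad d(L^\perp)\ge\tau_q(a),\qquad\text{where }\ \tau_q(s)=\begin{cases}2s+5,&q=2,\\ 3s+4,&q>2.\end{cases}$$

The theorem of [6] is the case $d(K)=\infty$, and its dual is the case $d(L^\perp)=\infty$. A small example covered by neither is the binary code with encoder
$$\begin{pmatrix}0&1&z&z^2&z^3&z^4&1+z+z^4\\1&1&1&1&1&1&1\end{pmatrix},$$
for which $a=b=1$ and $d(K)=7$.

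The binary threshold cannot be lowered for any $b\ge1$.

**Theorem 2.** *For every $b\ge1$ there is a binary code with this value of $b$ and with $d(K)=2b+4$ that is not determined.*

The next theorem allows any number of zero indices. "Almost every" means all but a proportion $O_n(1/q)$.

**Theorem 3.** *Consider all codes of length $n$ over $\mathbb F_q$ with prescribed Forney indices of sum $\delta>0$ and a prescribed value of $b$.*

1. *Unless $a=b=n/2-1\ge1$, almost every such code is determined.*
2. *If $a=b=n/2-1\ge1$, then for almost every such $\mathcal C$, the codes with the same WAM form exactly two monomial equivalence classes, those of $\mathcal C$ and $\mathcal C^\perp$.*

*If only the Forney indices are prescribed, the conclusion of (2) holds when $\delta=1$ and $n=2k\ge4$, and the conclusion of (1) holds in all other cases.*

Corollary 13 gives a bound for fixed fields.

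The arXiv version of [6] also allows a field automorphism in both equivalence relations. A code that is determined in our sense is also determined in that sense: first apply the automorphism to the second code.

## 2. Reduction to a pair of block codes

Call $M\in GL_n(F)$ **admissible** for $(K,L)$ if
$$\operatorname{we}((x+K)M)=\operatorname{we}(x+K)\qquad\text{for all }x\in L.$$
Say that $M$ and $M'$ **agree** on $L/K$ if $(x+K)M=(x+K)M'$ for all $x\in L$. Call $(K,L)$ **rigid** if every admissible matrix agrees with a monomial matrix.

**Proposition 4.** *The codes with the same WAM as $\mathcal C$ are exactly the codes $\mathcal CM$ with $M$ admissible for $(K,L)$. If $(K,L)$ is rigid, then $\mathcal C$ is determined.*

*Proof.* We use the coset description of the WAM from [7]. Let
$$\mathcal B=\{(X,\ XC+uD,\ XA+uB):X\in F^\delta,\ u\in F^k\}.$$
A polynomial vector $\sum v_tz^t$ lies in $\mathcal C$ exactly when there are states $X_0=0,X_1,\dots$, eventually zero, with $(X_t,v_t,X_{t+1})\in\mathcal B$ for all $t$.

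The rows of $C$ and $D$ are the coefficient vectors of the rows of $G$, so the middle projection of $\mathcal B$ is $L$. We have $uB=0$ exactly when $u$ is supported on the constant rows of $G$, so $\{v:(0,v,0)\in\mathcal B\}=K$. On the subspace $\Delta=\{(X,Y):\Lambda_{X,Y}\ne0\}$ we therefore have a linear surjection
$$\rho:\Delta\to L/K,\qquad \rho(X,Y)=\{v:(X,v,Y)\in\mathcal B\},$$
and $\Lambda_{X,Y}=\operatorname{we}(\rho(X,Y))$. Its kernel consists of the positions at which $\Lambda$ has nonzero constant term.

Suppose $\mathcal C'$ has the same WAM. After a linear change of its states, $\Lambda'=\Lambda$. Then $\Delta'=\Delta$ and $\ker\rho'=\ker\rho$. Thus $\rho'=\varphi\circ\rho$ for an isomorphism $\varphi:L/K\to L'/K'$, and $\varphi$ preserves the weight enumerators of cosets.

In particular $|K|=|K'|$. So $\varphi$ is induced by some $M\in GL_n(F)$ with $KM=K'$ and $LM=L'$. This $M$ is admissible, and $\mathcal B'=\{(X,vM,Y):(X,v,Y)\in\mathcal B\}$. Hence $\mathcal C'=\mathcal CM$.

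Conversely, for any $M\in GL_n(F)$, the encoder $GM$ is basic and reduced, with controller form $(A,B,CM,DM)$. If $M$ is admissible, it has the same matrix $\Lambda$.

Finally, $K[z]\subseteq\mathcal C\subseteq L[z]$, so matrices that agree on $L/K$ give the same image of $\mathcal C$. ∎

**Lemma 5.** *The pair $(K,L)$ is rigid if and only if $(L^\perp,K^\perp)$ is rigid.*

*Proof.* Let $\chi$ be a nontrivial additive character of $F$. For $y\in K^\perp$, character orthogonality gives
$$\operatorname{we}(y+L^\perp)=\frac1{|L|}\sum_{x\in L}\chi(-x\cdot y)\,(1-W)^{\operatorname{wt}(x)}\bigl(1+(q-1)W\bigr)^{n-\operatorname{wt}(x)}.$$
The factor $\chi(-x\cdot y)$ is constant on cosets of $K$, and $(xM)\cdot(yM^{-\mathsf T})=x\cdot y$. Comparing with the same formula for $(KM,LM)$ shows that if $M$ is admissible for $(K,L)$, then $M^{-\mathsf T}$ is admissible for $(L^\perp,K^\perp)$. The converse follows by symmetry.

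The matrices $M$ and $P$ agree on $L/K$ exactly when $N=MP^{-1}$ induces the identity on $L/K$. This means that $x(N-I)y^{\mathsf T}=0$ for all $x\in L$ and $y\in K^\perp$. Equivalently $N^{\mathsf T}$, and hence $N^{-\mathsf T}$, induces the identity on $K^\perp/L^\perp$. That says that $M^{-\mathsf T}$ and $P^{-\mathsf T}$ agree on $K^\perp/L^\perp$. Since $P^{-\mathsf T}$ is monomial exactly when $P$ is, the lemma follows. ∎

## 3. An extension theorem for cosets

We use MacWilliams' extension theorem [9, Thm. 7.9.4]: a weight-preserving linear isomorphism between subspaces of $F^n$ is the restriction of a monomial map.

In the next two lemmas, $L\subseteq F^n$ is any code of codimension $b$. A systematic basis of $L$ consists of short words, so the short words span $L$. The first lemma is in the spirit of Tutte's three-term relations among circuits [10].

**Lemma 6.** *Let $\psi$ map the short words of $L$ to an $F$-vector space. Assume that $\psi(\lambda x)=\lambda\psi(x)$ for $\lambda\in F$. Assume also that $\psi(x_1+x_2)=\psi(x_1)+\psi(x_2)$ whenever $x_1,x_2,x_1+x_2$ are short and $|\operatorname{supp}x_1\cup\operatorname{supp}x_2|\le b+2$. Then $\psi$ extends to a linear map on $L$.*

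*Proof.* Choose an information set $I$ of $L$. Its complement $R$ has size $b$. Let $\Psi$ be the linear map that equals $\psi$ on the corresponding systematic basis. We prove $\Psi(x)=\psi(x)$ for short $x$ by induction on $s=|I\cap\operatorname{supp}x|$.

If $s\le1$, then $x$ is a multiple of a basis vector. If $s\ge2$, choose $S$ with
$$\operatorname{supp}x\subseteq S\subseteq R\cup\operatorname{supp}x,\qquad |S|=b+2.$$
The words of $L$ supported in $S$ form a space of dimension at least $2$. Choose a two-dimensional subspace $U$ of it containing $x$.

Restriction to $I$ is injective on $U$. So there are $i,j\in I\cap S$ such that $u\mapsto(u_i,u_j)$ is an isomorphism $U\to F^2$. Write $x=x_1+x_2$ in $U$, with $x_1$ vanishing at $i$ and $x_2$ vanishing at $j$. Both summands are short. Since $I\cap S=I\cap\operatorname{supp}x$, both have fewer than $s$ nonzero coordinates in $I$. Therefore
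$$\psi(x)=\psi(x_1)+\psi(x_2)=\Psi(x_1)+\Psi(x_2)=\Psi(x).\qquad∎$$

**Lemma 7.** *If a linear map $\Psi:L\to F^n$ does not increase the weight of any short word, then it does not increase the weight of any word.*

*Proof.* We use induction on $t=\operatorname{wt}(x)$, and may assume $t\ge b+2$. There is a two-dimensional subspace $U\subseteq L$ that contains $x$ and is supported on $S=\operatorname{supp}x$.

Each coordinate in $S$ vanishes on exactly one line of $U$. Let $y_1,\dots,y_s$ span the distinct lines that arise. We have $s\ge2$, because no nonzero word of $U$ vanishes on all of $S$. The zero sets of the $y_i$ within $S$ partition $S$, so
$$\operatorname{wt}(y_i)<t\qquad\text{and}\qquad\sum_i\operatorname{wt}(y_i)=(s-1)t.$$

For $j\in\operatorname{supp}\Psi(x)$, the functional $u\mapsto\Psi(u)_j$ is nonzero on $U$, so it vanishes on at most one $y_i$. By induction,
$$(s-1)\operatorname{wt}(\Psi(x))\le\sum_i\operatorname{wt}(\Psi(y_i))\le\sum_i\operatorname{wt}(y_i)=(s-1)t.\qquad∎$$

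**Theorem 8.** *Every separated pair $(K,L)$ is rigid.*

*Proof.* Let $M$ be admissible, and put $K'=KM$ and $L'=LM$. By separation, each coset in $L/K$ contains at most one short word. By admissibility, the same holds in $L'/K'$, and there is a weight-preserving bijection
$$\psi:\{\text{short words of }L'\}\to\{\text{short words of }L\}$$
characterized by $\psi(x)\in xM^{-1}+K$. By uniqueness, $\psi$ commutes with scalars.

Let $x_1,x_2,x_3=x_1+x_2$ be short words of $L'$ with joint support of size at most $b+2$. Then
$$\psi(x_1)+\psi(x_2)-\psi(x_3)$$
lies in $K$ and is a sum of three short words of $L$. If $q=2$, each coordinate lies in zero or two of the supports of the $x_i$, so the three weights total at most $2b+4$. For every $q$, separation forces the sum to vanish.

By Lemma 6, $\psi$ extends to a linear map $\Psi:L'\to L$. Since short words span both codes, $\Psi$ is surjective, hence bijective, and $\Psi(x)\in xM^{-1}+K$ for all $x\in L'$. Lemma 7, applied to $\Psi$ and $\Psi^{-1}$, shows that $\Psi$ preserves all weights.

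MacWilliams' theorem now gives a monomial $P$ with $\Psi^{-1}(x)=xP$ on $L$. Thus $xP\in xM+K'$ for all $x\in L$. In particular $KP=K'$, and $M$ agrees with $P$. ∎

**Proof of Theorem 1.** The first assertion follows from Theorem 8, Lemma 5 and Proposition 4. A forbidden sum has weight at most $3b+3$, and at most $2b+4$ if $q=2$. So $d(K)\ge\tau_q(b)$ implies that $(K,L)$ is separated. The same argument applies to $(L^\perp,K^\perp)$, since $K^\perp$ has codimension $a$. ∎

The proof yields two refinements.

**Only light transitions are needed.** Suppose $(K,L)$ is separated, and $\mathcal C'$ has the same $n$, $\delta$ and $b$ as $\mathcal C$. Then $\Lambda'\equiv\Lambda\pmod{W^{b+2}}$, after a linear change of states, already implies monomial equivalence. This applies in particular when $a=0$.

Indeed, the positions where $\Lambda\not\equiv0\pmod{W^{b+2}}$ include $\ker\rho$ and map onto a spanning set of $L/K$, so they span $\Delta$. The same holds for $\mathcal C'$. Thus $\Delta'=\Delta$ and $\ker\rho'=\ker\rho$, and $\dim L'=\dim L$ gives $\dim K'=\dim K$. The proof of Proposition 4 gives $\mathcal C'=\mathcal CM$, where $M$ preserves coset enumerators modulo $W^{b+2}$. The proof of Theorem 8 uses nothing more.

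**The bound $d(K)\ge2b+5$ also suffices if $q\ge\binom n{b+2}$.** Under this bound each coset has at most one word of weight at most $b+2$, so $\psi$ is defined on all such words. Let $U\subseteq L'$ be two-dimensional and supported on at most $b+2$ coordinates. Two of its $q+1$ lines have $\psi$-images supported in a common $(b+2)$-set. All linear combinations of these images have weight at most $b+2$, so uniqueness makes $\psi$ linear on $U$. The rest of the proof of Theorem 8 is unchanged.

I do not know whether $2b+5$ suffices for the remaining $q$, and I do not claim that $\tau_q$ is optimal for $q>2$.

## 4. Proof of Theorem 2

Let $q=2$, $n=2b+4$ and $h=1+z+z^2$. Put
$$g=(0,\,1,\,z,\,z^2,\ \ z^3,\,z^3+h,\ \ \dots,\ \ z^{b+2},\,z^{b+2}+h),\qquad g'=g+(h,h,0,\dots,0).$$
Let $\mathcal C$ be generated by $g$ and the all-one word $\mathbf 1$, and let $\mathcal C'$ be generated by $g'$ and $\mathbf 1$.

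In both encoders, the minor on the first two columns is $1$, and the leading coefficient vectors are independent. So both are basic and reduced, with indices $(b+2,0)$. We have $K=\langle\mathbf 1\rangle$, so $d(K)=2b+4$. The entries $0,1,z,\dots,z^{b+2}$ show that $\mathbf 1$ and the $b+3$ coefficient vectors of $g$ are independent. Hence $L$ has codimension $b$.

*The WAMs are equal.* The two controller forms have the same $A$ and $B$. A transition specifies the current and the previous $b+2$ inputs to the first row. This amounts to a linear functional $\lambda$ on the polynomials of degree at most $b+2$. Applying $\lambda$ entrywise, the two output sets are $\lambda(g)+K$ and $\lambda(g')+K$.

If $\lambda(h)=0$, these sets coincide. Suppose $\lambda(h)=1$. Each of the last $b$ pairs of coordinates then has weight $1$. The first four entries of both $g$ and $g'$ sum to $h$, so these coordinates have odd weight. Both cosets therefore have enumerator $W^{b+1}+W^{b+3}$.

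*The codes are inequivalent.* Suppose $\mathcal C'=\mathcal CP$ for a permutation matrix $P$. Both $gP$ and $g'$ generate the free rank-one module $\mathcal C'/F[z]\mathbf 1$. So $g'=gP+f\mathbf 1$ for some $f\in F[z]$, and the sets $E,E'$ of entries of $g,g'$ satisfy $E'=E+f$.

This translation maps
$$\{e\in E:e+h\notin E\}=\{0,1,z,z^2\}$$
onto the corresponding subset $\{h,1+h,z,z^2\}$ of $E'$. Hence $\deg f\le2$. Then $z^3+f\in E'$ forces $f\in\{0,h\}$. But $f=0$ is impossible because $0\notin E'$, and $f=h$ is impossible because $z+h\notin E'$. ∎

## 5. Pairs with a two-dimensional quotient

Separation will settle Theorem 3 when $\dim L/K\ge3$. Dimension two needs a different argument. Its plan, recovering the labels of an unlabelled list from the algebraic relations the list satisfies, follows Boutin and Kemper [1].

Throughout this section $2\le k\le n-2$. Let $\Gamma\in F^{(k+1)\times n}$ have rows $g_0,g_1,\kappa_1,\dots,\kappa_{k-1}$. Let $L$ be its row space and $K$ the span of the $\kappa_i$. For a $k$-set $I\subseteq\{1,\dots,n\}$, let
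$$p_I(t)=\alpha_I+\beta_It$$
be the minor on the columns $I$ of the matrix with rows $g_0+tg_1,\kappa_1,\dots,\kappa_{k-1}$.

Write $Sij$ for $S\cup\{i,j\}$. For a $(k-2)$-set $S$ and distinct $i,j,r,s\notin S$, the three-term Plücker relation is
$$p_{Sij}\,p_{Srs}\pm p_{Sir}\,p_{Sjs}\pm p_{Sis}\,p_{Sjr}=0,\tag{$*$}$$
with signs depending only on the indices.

Two $k$-sets are *adjacent* if they share $k-1$ elements. This defines the Johnson graph, which is connected. Its automorphisms are the maps $I\mapsto\pi(I)$ with $\pi\in S_n$ and, when $n=2k$, also the maps $I\mapsto\pi(I)^c$ [2, §9.1].

Call $\Gamma$ **general** if it satisfies the following conditions.

- **(G1)** $K$ and $L$ are MDS codes of dimensions $k-1$ and $k+1$.
- **(G2)** Every $\beta_I$ is nonzero, and the roots $t_I=-\alpha_I/\beta_I$ are distinct.
- **(G3)** If $I_1,I_2,I_3,J_1,J_2,J_3$ are distinct and $I_1,I_2$ are not adjacent, then $p_{I_1}p_{J_1}$, $p_{I_2}p_{J_2}$, $p_{I_3}p_{J_3}$ are linearly independent.

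**Lemma 9.** *Almost every $\Gamma$ is general.*

*Proof.* The conditions say that certain polynomials in the entries of $\Gamma$ do not vanish. Their number and degrees are bounded in terms of $n$. A nonzero polynomial of degree $e$ vanishes on a proportion at most $e/q$ of all points. So it suffices to find, for each polynomial separately, a point over $\overline F$ where it is nonzero. This is clear for the minors in (G1) and for the $\beta_I$.

For a column $w\in\overline F^{\,k+1}$ put $\ell_I(w)=\det(w\mid\Gamma_I)$. Then $p_I(t)=\ell_I(te_1-e_2)$. We may multiply $\Gamma$ on the left by any invertible matrix. Hence, for any independent $w_0,w_1$, the polynomials $\ell_I(w_0+tw_1)$ are, up to a common nonzero factor, the polynomials $p_I$ of another matrix.

If all maximal minors of $\Gamma$ are nonzero, then $\ell_I$ vanishes on column $j$ exactly when $j\in I$. The forms $\ell_I$ are then pairwise independent. A suitable choice of $w_0,w_1$ therefore makes $\alpha_I\beta_J-\alpha_J\beta_I$ nonzero for given $I\ne J$. This settles (G2).

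Now fix six sets as in (G3). We claim that for each $J\ne I_1,I_2$, some $\Gamma$ makes $\ell_{I_1},\ell_{I_2},\ell_J$ independent. There are two cases.

- Suppose some index lies in exactly two of $I_1,I_2,J$. Take $\Gamma$ with all maximal minors nonzero. Evaluating a linear relation on that column kills one coefficient, and pairwise independence kills the others.
- Otherwise all pairwise intersections equal $S=I_1\cap I_2$, and $|S|\le k-2$. Assign distinct vectors from $e_4,\dots,e_{k+1}$ to the columns in $S$. The three sets are disjoint outside $S$, so we can complete their columns to the standard basis with $e_1$, $e_2$, $e_3$ omitted, respectively. The three forms are then the first three coordinates, up to sign.

These are nonempty Zariski-open conditions. So one matrix $\Gamma$ over $\overline F$, with all maximal minors nonzero, satisfies them for every $J$.

Choose $w_0$ on which $\ell_{I_1}$ and $\ell_{I_2}$ vanish but no other $\ell_J$ does. Then choose $w_1$ with
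$$\ell_{I_1}(w_1)\ell_{I_2}(w_1)\ne0,\qquad \ell_{J_1}(w_0)\ell_{J_2}(w_1)\ne\ell_{J_2}(w_0)\ell_{J_1}(w_1).$$
The vectors $w_0,w_1$ are independent. Along $w_0+tw_1$, the first two products in (G3) are nonzero, nonproportional and divisible by $t$. The third has nonzero constant term. So the three are independent. ∎

Below, primes denote the data of a second matrix $\Gamma'$.

**Lemma 10.** *Let $\Gamma$ satisfy (G1) and (G2), let $M\in GL_n(F)$, and put $\Gamma'=\Gamma M$. Then $M$ is admissible if and only if $\Gamma'$ satisfies (G1) and (G2) and $t'_I=t_{\sigma(I)}$ for some permutation $\sigma$ of the $k$-sets.*

*Proof.* An admissible $M$ preserves $\operatorname{we}(K)$ and $\operatorname{we}(L)$. So in both directions we may assume (G1) for $\Gamma'$. The zero cosets $K$ and $K'$ then have the same enumerator, since they are MDS codes with the same parameters.

Consider a nonzero coset $Q=\xi g_0+\eta g_1+K$. By (G1), the number of its words that vanish on a set $Z$ is

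- $q^{k-1-|Z|}$ if $|Z|\le k-1$;
- $1$ or $0$ if $|Z|=k$, according as $\xi\alpha_Z+\eta\beta_Z$ is zero or not;
- $0$ if $|Z|\ge k+1$.

Summing over the sets of size $s$ gives $\sum_{x\in Q}\binom{n-\operatorname{wt}(x)}s$. Knowing these sums for all $s$ is equivalent to knowing $\operatorname{we}(Q)$. Hence $\operatorname{we}(Q)$ determines, and is determined by,
$$N(\xi,\eta)=\#\{I:\xi\alpha_I+\eta\beta_I=0\}.$$
Thus $M$ is admissible exactly when $N'=N$. Evaluating at $(0,1)$ and at all $(1,t)$ gives the assertion. ∎

**Lemma 11.** *Let $\Gamma,\Gamma'$ satisfy (G1) and (G2). Suppose $t'_I=t_{\pi(I)}$ for some $\pi\in S_n$ and all $I$. Then there is a monomial $P$ with $KP=K'$ and $g_iP\in g_i'+K'$ for $i=0,1$.*

*Proof.* After permuting the columns of $\Gamma$, we have $p'_I=\lambda_Ip_I$ with $\lambda_I\in F^*$. Both families satisfy $(*)$. By (G2), the three products in $(*)$ are pairwise nonproportional, so their linear relation is unique up to a scalar. Hence
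$$\lambda_{Sij}\lambda_{Srs}=\lambda_{Sir}\lambda_{Sjs}.$$

For a $(k-1)$-set $R$ avoiding $j$ and $r$, consider the ratio $\lambda_{Rj}/\lambda_{Rr}$. The last identity says that it is unchanged when $R=Si$ is replaced by $Ss$. So it is a constant $\mu_{jr}$, independent of $R$.

Since $k-1\le n-3$, any three indices are avoided by a common $R$. Thus $\mu_{jr}\mu_{rs}=\mu_{js}$, and $\mu_{jr}=\mu_j/\mu_r$ for suitable $\mu_j\in F^*$. The quantity $\lambda_I/\prod_{j\in I}\mu_j$ takes equal values on adjacent sets, so it is a constant $c$.

After multiplying column $j$ of $\Gamma$ by $\mu_j$, we have $p'_I=cp_I$ for all $I$. With $\kappa=\kappa_1\wedge\dots\wedge\kappa_{k-1}$, this reads
$$g'_i\wedge\kappa'=c\,g_i\wedge\kappa\qquad(i=0,1).$$
Therefore $K'+Fg'_i=K+Fg_i$ for $i=0,1$. Intersecting these two spaces gives $K'=K$. So $\kappa'$ is a multiple of $\kappa$, and $g_i'\in c'g_i+K$ with the same $c'\in F^*$ for both $i$. Absorb $c'$ into the monomial matrix. ∎

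When $n=2k$ there is a second natural matrix. The dot product pairs $L/K$ perfectly with $K^\perp/L^\perp$. Choose $g_0^*,g_1^*\in K^\perp$ with
$$g_0\cdot g_0^*=g_1\cdot g_1^*=0,\qquad g_0\cdot g_1^*=1,\qquad g_1\cdot g_0^*=-1.\tag{$**$}$$
Let $\Gamma^*$ have the rows $g_0^*,g_1^*$, followed by a basis of $L^\perp$. Choose $M^*\in GL_n(F)$ with $\Gamma M^*=\Gamma^*$.

**Proposition 12.** *Let $\Gamma$ be general. If $n\ne2k$, then $(K,L)$ is rigid. If $n=2k$, then $M^*$ is admissible and agrees with no monomial matrix, and every admissible matrix agrees with $P$ or $M^*P$ for some monomial $P$.*

*Proof.* Let $M$ be admissible, and take $\Gamma'$ and $\sigma$ from Lemma 10. Each $p'_I$ is a nonzero multiple of $p_{\sigma(I)}$.

Since $2\le k\le n-2$, any two adjacent sets occur as $Sij$ and $Sir$ in an instance of $(*)$. That relation for $\Gamma'$, together with (G3) for $\Gamma$, shows that $\sigma(Sij)$ and $\sigma(Sir)$ are adjacent. So $\sigma$ is an automorphism of the Johnson graph. If it is induced by $S_n$, then $M$ agrees with a monomial matrix by Lemma 11. This settles $n\ne2k$.

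Let $n=2k$. Duals of MDS codes are MDS, so $\Gamma^*$ satisfies (G1). By $(**)$, for $(\xi,\eta)\ne(0,0)$ the codes
$$K+F(\xi g_0+\eta g_1)\qquad\text{and}\qquad L^\perp+F(\xi g_0^*+\eta g_1^*)$$
are mutually dual. The information sets of dual codes are complementary. Hence $\Gamma^*$ satisfies (G2), with $t_I^*=t_{I^c}$. By Lemma 10, $M^*$ is admissible.

If $\sigma(I)=\pi(I)^c$, then $t'_I=t^*_{\pi(I)}$. Lemma 11, applied to $\Gamma^*$ and $\Gamma'$, shows that $M$ agrees with some $M^*P$.

Finally, suppose $M^*$ agreed with a monomial matrix. Then $t_{I^c}=t_{\pi(I)}$ for some $\pi\in S_n$ and all $I$. By (G2), $\pi(I)=I^c$ for all $I$. This fails for any $I\supseteq\{1,\pi(1)\}$. ∎

The number three in the definition of separation cannot be replaced by two. For general $\Gamma$, each short word of $L$ vanishes on some $k$-set $I$. The words vanishing on $I$ form a line, which maps onto the line spanned by $g_0+t_Ig_1$ in $L/K$. These image lines are distinct, so no nonzero word of $K$ is a sum of two short words. Yet the pair is not rigid when $n=2k$.

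## 6. Proof of Theorem 3

The group $GL_n(F)$ acts on the codes with given Forney indices and given $b$. It acts transitively on pairs $K\subseteq L$ of dimensions $a$ and $n-b$. Hence the pair of a uniformly random code in this family is uniformly distributed. Put
$$m=\dim L/K=(k-a)+(n-k-b).$$
The two summands count the positive Forney indices of $\mathcal C$ and $\mathcal C^\perp$. Both are at least $1$, because $\delta>0$.

If $ab=0$, every code in the family is determined by Theorem 1. So assume $a,b\ge1$.

**Case $m\ge3$.** Almost every $L$ is MDS. Its nonzero short words then lie on $\binom n{b+1}$ lines. The nonzero sums of three short words therefore lie on at most $\binom n{b+1}^3(q^2+q+1)$ lines.

Given $L$, a fixed line of $L$ lies in $K$ with probability $(q^a-1)/(q^{a+m}-1)<q^{-m}$. So $(K,L)$ is separated with probability $1-O_n(1/q)$, and Theorem 1 applies.

**Case $m=2$.** Here $a=k-1$ and $b=n-k-1$, so $2\le k\le n-2$. By Lemma 9, almost every pair comes from a general $\Gamma$. If $n\ne2k$, Propositions 12 and 4 show that $\mathcal C$ is determined. This completes (1), since the remaining case $m=2$, $n=2k$ is exactly $a=b=n/2-1$.

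Let $n=2k$. By the same propositions, the codes with the same WAM as $\mathcal C$ are those monomially equivalent to $\mathcal C$ or $\mathcal CM^*$.

The code $\mathcal C$ is generated by $K$ and one vector $g=f_0g_0+f_1g_1$, with $f_0,f_1\in F[z]$. The coefficients of $g$ span $L/K$. The code $\mathcal CM^*$ is generated by $L^\perp$ and $f_0g_0^*+f_1g_1^*$. By $(**)$ it lies in $\mathcal C^\perp$. Both are direct summands of $F[z]^n$ of rank $k$, so $\mathcal CM^*=\mathcal C^\perp$.

Suppose $\mathcal CM^*=\mathcal CP$ with $P$ monomial. Then $N=M^*P^{-1}$ preserves $\mathcal C$, and hence $K$ and $L$. It acts on the free rank-one module $\mathcal C/K[z]$ as a unit $c\in F^*$. Comparing coefficients in $gN\equiv cg\pmod{K[z]}$ shows that $N$ acts as $c$ on $L/K$. So $M^*$ agrees with $cP$, contrary to Proposition 12. The two classes are therefore distinct, which proves (2).

**Only the Forney indices are prescribed.** Partition the codes according to $b$. The family in (2) can occur only if $n=2k\ge4$ and the indices are $(\delta,0,\dots,0)$. It then consists of the codes with $m=2$. If $\delta=1$, every code has $m=2$.

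Let $\delta\ge2$. Fix $K$ and a basis of a complement of $K$ in $F^n$. The codes with constant subcode $K$ correspond to the $(k+1)$-tuples of polynomials with greatest common divisor $1$ and maximal degree $\delta$, taken up to a scalar. The number $m$ is the dimension of the span of the coefficient vectors of the tuple.

Choose a tuple of polynomials of degree at most $\delta$ uniformly. It has maximal degree below $\delta$, or a common irreducible factor, with probability at most
$$q^{-k-1}+\sum_{e\ge1}q^e\,q^{-e(k+1)}=O(1/q).$$
Since $k+1\ge3$, its first three coefficient vectors are dependent with probability $O(1/q)$. So almost every code has $m\ge3$, and (1) applies. ∎

The same group action gives a bound for each fixed field.

**Corollary 13.** *Among the codes of length $n$ and dimension $k$ over $\mathbb F_q$ with prescribed Forney indices, $a$ of them zero, the proportion that are not determined is at most*
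$$q^{-k}\sum_{w=1}^{3a+3}\binom nw(q-1)^w .$$
*Hence for fixed $q$ and $R>0$ there is an $\varepsilon>0$ such that this proportion is exponentially small in $n$ whenever $k\ge Rn$ and $a\le\varepsilon n$.*

*Proof.* Given $b$, the code $L^\perp$ is a uniformly random $b$-dimensional subspace. It contains a fixed nonzero word with probability at most $q^{b-n}\le q^{-k}$. If it has no nonzero word of weight at most $3a+3$, then $(L^\perp,K^\perp)$ is separated and Theorem 1 applies. A union bound gives the first assertion.

For $a\le\varepsilon n$ with $\varepsilon$ small, the sum is at most $q^{(H_q(3\varepsilon)+o(1))n}$, where $H_q$ is the $q$-ary entropy function. Choose $\varepsilon$ with $H_q(3\varepsilon)<R$. ∎
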